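\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{A short construction of klt varieties with small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Q{\text{\bf Q}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

The {\it volume }of a projective $n$-fold $X$ with ample canonical class
is the rational number $\vol(K_X)=K_X^n$. If $X$ has Kawamata log terminal
(klt) singularities, Hacon, M\textsuperscript{c}Kernan, and Xu proved that
this number is at least a positive constant depending only on $n$
\cite[Theorem 1.3]{HMXacc}. One would like to know how fast the best
constant decreases with $n$.

The standard of comparison is a klt pair found by Koll\'ar
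\cite[Introduction]{HMXbir}. Write $c_0=2$, $c_{m+1}=c_m(c_m-1)+1$ for
Sylvester's sequence, choose general hyperplanes $H_0,\ldots,H_{n+1}$
in $\P^n$, and put
$$(Y,\Delta)=\bigg(\P^n,\ \sum_{i=0}^{n+1}\Big(1-\frac{1}{c_i}\Big)H_i\bigg),
\qquad\text{so that}\qquad
\vol(K_Y+\Delta)=\frac{1}{(c_{n+2}-1)^n}.$$
This was proposed as the least volume of a klt pair of general type
with coefficients of the form $1-1/m$. Totaro and Wang showed that,
on a logarithmic scale, varieties without boundary do equally well
\cite[Theorem 0.1]{TW}. We give a short proof of their theorem.

\begin{theorem}[Totaro--Wang]
\label{main}
There are complex projective klt varieties $X_n$, one in each dimension
$n\geq 2$, such that $K_{X_n}$ is ample, $\vol(K_{X_n})<1/2^{2^n}$, and
$$\lim_{n\to\infty}\frac{\log\vol(K_{X_n})}{\log\vol(K_Y+\Delta)}=1.$$
They can be taken to have only cyclic quotient singularities.
\end{theorem}

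We know of two earlier proofs, both using weighted hypersurfaces.
In \cite{TW}, the weights must solve a cycle of congruences whose length
grows with $n$. The solution involves five sequences of polynomials and
a chain of identities among them, followed by a case analysis of common
divisors. Totaro later gave a shorter proof, with examples of smaller and
conjecturally minimal volume \cite[Theorem 2.1]{Totaro}. Those
hypersurfaces are not quasi-smooth, and they are shown to be klt by the
Newton polyhedron criterion of Ishii and Prokhorov \cite{IP}. Their
weights and equations depend on the parity of $n$, through the residue
of $c_n$ modulo $8$.

Our equation is a sum, in separate variables, of powers $x^c$ and
binomials $uv(u^p+v^q)$. Quasi-smoothness is then a calculation in two
variables, and the weights come from repeating one elementary step
(Lemma \ref{step}). Well-formedness reduces to a single congruence, and
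all dimensions are treated alike. The purpose is simplicity: we set no
new record for the volume, and we do not recover the finer estimate
of \cite{Totaro}.

Several ingredients are borrowed. The idea of starting with Sylvester
weights, rescaling them, and appending further weights is taken from
\cite{TW}, and each of our binomials is a cycle of length two in the
sense of that paper. The formulas for $a$ and $e$ in Lemma \ref{step}
occur in \cite[Theorem 2.1]{Totaro}, where they are used once, with
a different value of $b$ and a different final monomial. Sums of powers
and cycles are familiar in singularity theory \cite{KS}; for instance,
Cuadros Valle and Lope Vicente append a binomial of this kind in
constructing Sasaki--Einstein manifolds \cite{CL}. What seems to be new
is that the two-variable step can be iterated at almost the speed of
Sylvester's sequence, and that changing only its last application makes
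the hypersurface well-formed.

Theorem \ref{main} is proved in section \ref{ample}. In section
\ref{fano}, which is not needed for that proof, a change of sign gives
klt Fano varieties with many vanishing anti-plurigenera, in the spirit of
\cite[Theorem 5.1]{TW}.

\section{Background on weighted hypersurfaces}
\label{background}

All varieties are over $\C$. We use only the following standard facts,
for which see \cite[sections 5 and 6]{IF}.

Let $n\geq 2$, and let $W=P(w_0,\ldots,w_{n+1})$ be the weighted
projective space with positive integer weights $w_i$. Let $X\subset W$
be defined by a weighted homogeneous polynomial $F$ of degree $d$.
If $F$ has no critical point in $\C^{n+2}-0$, then $X$ is
{\it quasi-smooth}. In that case $X$ is an irreducible normal $n$-fold
with cyclic quotient singularities, and hence it is klt
\cite[Proposition 5.20]{KM}.

The hypersurface $X$ is {\it well-formed }if any $n+1$ of the weights have
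greatest common divisor $1$ and the singular locus of $W$ meets $X$ in
codimension at least $2$ in $X$. That singular locus is a union of
coordinate subspaces of codimension at least $2$ in $W$. So the second
condition holds whenever $X$ contains no coordinate subspace of
codimension $2$ in $W$.

For $X$ quasi-smooth and well-formed, adjunction \cite[section 6.14]{IF}
gives $K_X=O_X(d-\sum w_i)$. The class $O_X(1)$ is $\Q$-Cartier and ample,
with top self-intersection $d/(w_0\cdots w_{n+1})$. Thus, if the weights
add up to $d-1$, then $K_X$ is ample and
\begin{equation}
\label{volume}
\vol(K_X)=\frac{d}{w_0\cdots w_{n+1}}.
\end{equation}

\section{Hypersurfaces with ample canonical class}
\label{ample}

Sylvester's sequence begins $2,3,7,43,1807$. Induction on $m$ shows that
\begin{equation}
\label{sylvester}
c_0\cdots c_{m-1}=c_m-1\qquad\text{and}\qquad
\frac{1}{c_0}+\cdots+\frac{1}{c_{m-1}}=1-\frac{1}{c_m-1}.
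\end{equation}

\begin{theorem}
\label{construction}
Let $k\geq 2$ and $s\geq 0$ be integers, and put $n=k+2s$ and $y=c_k-1$.
Starting from $d_0=y$, define positive integers for $0\leq j\leq s$ by
\begin{gather*}
b_j=\begin{cases} d_j^2&\text{if }j<s,\\
(d_j/y)^2&\text{if }j=s,\end{cases}\\
a_j=(d_j-1)b_j+d_j,\qquad e_j=a_j+b_j+1,\qquad d_{j+1}=d_je_j.
\end{gather*}
Let $d=d_{s+1}$, and let
$$F=\sum_{i=0}^{k-1}x_i^{c_i}
+\sum_{j=0}^{s}u_jv_j\Big(u_j^{d_j}+v_j^{d_ja_j/b_j}\Big),$$
where $x_i$, $u_j$, $v_j$ have weights $d/c_i$, $a_jd/d_{j+1}$,
$b_jd/d_{j+1}$, respectively. Then $F=0$ is a well-formed quasi-smooth
hypersurface $X$ of degree $d$ and dimension $n$, with $K_X=O_X(1)$ and
$$\vol(K_X)=\frac{y}{d^{n-1}a_0\cdots a_s}.$$
In particular, $1/d^n<\vol(K_X)<1/d^{n-1}$.
\end{theorem}

Here is the reason for these choices. The hypersurface
$x_0^{c_0}+\cdots+x_{n+1}^{c_{n+1}}=0$, regarded as an orbifold, is
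Koll\'ar's pair; the boundary records its failure to be well-formed.
A variable that occurs linearly in some monomial contributes no
boundary, and so after $k$ terms we switch from powers to binomials.
This costs little, since a binomial with $j<s$ raises the degree to about
its fourth power, just as two further Sylvester terms would. The division
by $y^2$ in the last step removes the boundary along the divisors
$x_i=0$. By then the degree is so large that a factor of $y^2$ hardly
affects its logarithm.

For example, $k=2$ and $s=0$ give the surface
$x_0^2+x_1^3+u_0v_0(u_0^6+v_0^{66})=0$ of degree $78$ in $P(39,26,11,1)$,
whose volume is $1/143$. For $k=2$ and $s=1$, we get the 4-fold
$$x_0^2+x_1^3+u_0v_0(u_0^6+v_0^{31})+u_1v_1(u_1^{1338}+v_1^{1788942})=0.$$
Its volume is about $6.9\times 10^{-43}$, against $7.4\times 10^{-45}$
in \cite{TW} and $8.0\times 10^{-50}$ in \cite{Totaro}.

\begin{proof}
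We build $F$ two variables at a time, using the following lemma.

\begin{lemma}
\label{step}
Let $G$ be a weighted homogeneous polynomial of degree $D$ in $m$
variables, whose weights have sum $D-1$ and product $\Pi$. For a positive
divisor $b$ of $D^2$, put
$$a=(D-1)b+D,\qquad e=a+b+1=Db+D+1.$$
Multiply the given weights by $e$, and introduce variables $u,v$ of
weights $a,b$. Then
$$G+uv\big(u^D+v^{Da/b}\big)$$
is a weighted homogeneous polynomial of degree $De$, and the $m+2$
weights have sum $De-1$. This operation multiplies the ratio
$\Pi/D^{m-2}$ by $ab/D^2$.
\end{lemma}

\begin{proof}
The exponent $Da/b=D(D-1)+D^2/b$ is a positive integer. Since
$a+b=D(b+1)$, both new monomials have degree $Da+a+b=De$. The sum of
the weights is $(D-1)e+a+b=De-1$, and the new ratio is
$\Pi e^mab/(De)^m=\Pi ab/D^m$.
\end{proof}

By (\ref{sylvester}), the polynomial $x_0^{c_0}+\cdots+x_{k-1}^{c_{k-1}}$
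has degree $y=d_0$ for the integer weights $y/c_i$, which have sum $y-1$
and product $y^{k-1}$. Since $d_j=ye_0\cdots e_{j-1}$, each $b_j$ is an
integer dividing $d_j^2$. Apply the lemma with $b=b_0,\ldots,b_s$ in turn.
The result is the polynomial $F$, of degree $d$, with the $n+2$ weights
listed in the theorem. These weights have sum $d-1$, and their product
$\Pi$ satisfies
\begin{equation}
\label{product}
\frac{\Pi}{d^n}=y\prod_{j=0}^s\frac{a_jb_j}{d_j^2}=\frac{a_0\cdots a_s}{y}.
\end{equation}

The $k+s+1$ summands of $F$ involve disjoint sets of variables. So $X$ is
quasi-smooth if no summand has a nonzero critical point in its own
variables. This is clear for $x_i^{c_i}$. For $p,q\geq 1$, the critical
points of $uv(u^p+v^q)$ are given by
$$v\big((p+1)u^p+v^q\big)=u\big(u^p+(q+1)v^q\big)=0.$$
If one of $u,v$ is zero, then so is the other. If neither is zero, then
$(p+1)(q+1)=1$, which is false. Thus $X$ is quasi-smooth.

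We turn to well-formedness. There are at least three summands, so setting
two variables equal to zero leaves one summand untouched. Hence $X$
contains no coordinate subspace of codimension $2$. Suppose that a prime
$\ell$ divides the weight of every variable except possibly one, $z$.
Some monomial of $F$ does not involve $z$, and so $\ell$ divides $d$.
As the weights have sum $d-1$, the weight of $z$ is prime to $\ell$.
It follows that $\ell$ divides the exponent of $z$ in every monomial of
$F$. Each $u_j$ and each $v_j$ has exponent $1$ in some monomial. So $z$
is one of the $x_i$, and $\ell$ divides $c_i$ and therefore $y$.
But $e_j=d_jb_j+d_j+1\equiv 1\pmod{y}$ for all $j$, and so the weight of
$v_s$ is
$$b_s=(e_0\cdots e_{s-1})^2\equiv 1\pmod{y}.$$
This is not divisible by $\ell$, a contradiction. Thus $X$ is well-formed.

It follows that $K_X=O_X(1)$, and (\ref{volume}) and (\ref{product}) give
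the formula for the volume. The two bounds on the volume hold because
$y<a_0\leq a_0\cdots a_s<e_0\cdots e_s<d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Given $n\geq 2$, take $s=\lfloor n/4\rfloor$ and $k=n-2s$. Then $k\geq 2$,
and we let $X_n$ be the hypersurface of Theorem \ref{construction}. It has
cyclic quotient singularities, so it is klt, and its canonical class is
ample.

Put $N=4^{s+1}=2^{n+2-k}$. We claim that
\begin{equation}
\label{bounds}
y^{N-2}<d<(y+1)^N\qquad\text{and}\qquad y^N<c_{n+2}-1<(y+1)^N.
\end{equation}
Indeed, $d_{j+1}=d_j^2b_j+d_j^2+d_j$. Hence $d_{j+1}>d_j^4$ for $j<s$, and
$d>d_s^4/y^2$, while $d_{j+1}+1<(d_j+1)^4$ for all $j\leq s$. This gives
the bounds for $d$. Those for $c_{n+2}-1$ follow from
$c_{m+1}-1>(c_m-1)^2$ and $c_{m+1}<c_m^2$.

Starting from $c_1-1=2$, we obtain in the same way $y\geq 2^{2^{k-1}}$.
Also $N-2\geq 2^{2s+1}$. Therefore $d>2^{2^{k+2s}}=2^{2^n}$, and
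$$\vol(K_{X_n})<1/d^{n-1}\leq 1/d<1/2^{2^n}.$$
Finally, combine (\ref{bounds}) with $1/d^n<\vol(K_{X_n})<1/d^{n-1}$ and
$\vol(K_Y+\Delta)=1/(c_{n+2}-1)^n$. This gives
$$\frac{n-1}{n}\cdot\frac{N-2}{N}\cdot\frac{\log y}{\log(y+1)}
<\frac{\log\vol(K_{X_n})}{\log\vol(K_Y+\Delta)}
<\frac{\log(y+1)}{\log y}.$$
Both $s$ and $k$ go to infinity with $n$, and hence so do $N$ and $y$.
The outer expressions therefore converge to $1$.
\end{proof}

\begin{remark}
For fixed $s$, the number $d$ is a polynomial in $y$ of degree $N-2$.
So, as $k$ goes to infinity, the ratio of logarithms tends to
$1-1/2^{2s+1}$. For $s\geq 1$, this is the limit obtained in
\cite[section 4]{TW} from a cycle of length $2s+1$.
\end{remark}

\section{Fano hypersurfaces with many vanishing anti-plurigenera}
\label{fano}

\begin{theorem}
\label{fanotheorem}
In the construction of Theorem \ref{construction}, assume that $s\geq 1$,
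and replace the definitions of $a_s$ and $e_s$ by
$$a_s=(d_s-1)b_s-d_s,\qquad e_s=a_s+b_s-1.$$
Then $X$ is a klt Fano $n$-fold, and $H^0(X,-mK_X)=0$ for $1\leq m<b_s$.
Here $b_s>y^{2(4^s-1)}$. If $k\geq 3$, as can be arranged in every
dimension $n\geq 5$, then $b_s>2^{2^n}$.
\end{theorem}

\begin{proof}
Since $d_s\geq 6$ and $b_s\geq 2$, we have $e_s>a_s>b_s$. In the last
application of Lemma \ref{step}, we now have $a+b=D(b-1)$ and $e=a+b-1$.
The exponent $Da/b=D(D-1)-D^2/b$ is still a positive integer, and the new
monomials still have degree $Da+a+b=De$. The sum of the weights becomes
$(D-1)e+a+b=De+1$. The proofs of quasi-smoothness and well-formedness
apply with $d+1$ in place of $d-1$, since $e_0,\ldots,e_{s-1}$ and $b_s$
have not changed. So $X$ is klt and $-K_X=O_X(1)$ is ample.

The affine cone over $X$ is a hypersurface of dimension at least $3$ with
an isolated singularity, and hence is normal. So every section of
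$O_X(m)$ is given by a polynomial of weighted degree $m$. The least weight
is $b_s$, because the others are $a_s$ and multiples of $e_s$. This proves
the vanishing.

From $d_s>y^{4^s}$ we get $b_s>y^{2(4^s-1)}$. For $k\geq 3$, use that
$y\geq 42^{2^{k-3}}$, that $2(4^s-1)\geq 3\cdot 2^{2s-1}$, and that
$42^3>2^{16}$. These give $b_s>42^{3\cdot 2^{n-4}}>2^{2^n}$.
\end{proof}

The least weight in Theorem \ref{construction} is also $b_s$. So the
varieties of that theorem have $H^0(X,mK_X)=0$ in the same range,
$1\leq m<b_s$.

\end{document}
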